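\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cd}[2]{{\sf CD}_{\rm #1}(#2)}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\aut}[1]{{\sf Aut}\,#1}
\newcommand{\cent}[2]{{\mathbb C}_{#1}(#2)}
\newcommand{\norm}[2]{{\mathbb N}_{#1}(#2)}
\newcommand{\Sp}[2]{{\sf Sp}_{#1}(#2)}
\newcommand{\psl}[2]{{\sf PSL}_{#1}(#2)}
\newcommand{\gl}[2]{{\sf GL}_{#1}(#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal bounds for inclusions into wreath products]{Binary codes and optimal bounds for inclusions\\ of innately transitive groups into wreath products}
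\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Praeger and Schneider described three types of inclusions of an innately transitive group with plinth $T^k$ into a wreath product in product action by passing to a quotient action. For two of the types they bounded the size of a block of the quotient by $2^k$ and $2^{k/2}$, and they proved converses for trivial blocks. We classify the inclusions of these two types by binary codes on graphs, with no hypothesis on the blocks, and we determine the largest block size for every $k$. For the third type we show that the possible kernels of the quotient action are precisely the finite nilpotent groups. We also settle a problem of Praeger and Schneider on this type: the answer is affirmative for a given $k\geq2$ if and only if $k$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

This paper sharpens the description, given by Praeger and Schneider~\cite{PS07}, of three exceptional ways in which an innately transitive group can lie in a wreath product. A finite permutation group is called {\em innately transitive} when one of its minimal normal subgroups, a {\em plinth}, is transitive.

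Let $G\leq\sym\Omega$ be such a group, with plinth $M\cong T^k$ for a non-abelian simple group $T$. The inclusions of $G$ into wreath products in product action, with transitive projection to the top group, correspond to the Cartesian decompositions $\E$ of $\Omega$ on which $G$ acts transitively. These were sorted into six classes in~\cite{BPS06}; see~\cite{PS18} for the general theory. The main results of~\cite{PS07}, Theorems~5.1, 6.1 and~7.1, treat the classes $\cd{2\sim}G$, $\cd{2\not\sim}G$ and $\cd{1S}G$. They attach to $\E$ a factorisation of $T$, a graph, and a $G$-invariant partition $\overline\Omega$ of $\Omega$. Let $N$ be the kernel of $G$ on $\overline\Omega$.

The factorisation and the graph describe the action on $\overline\Omega$, and much less is known about the way back to $\Omega$. For $\cd{2\sim}G$ and $\cd{1S}G$ it is proved in~\cite{PS07} that $N$ is elementary abelian, and that $|N|$ and the block size divide $2^k$ and $2^{k/2}$, respectively. There is no corresponding statement for $\cd{2\not\sim}G$ in general, and all three converses assume that the blocks are trivial. The later structure theorem of Li, Praeger and Schneider~\cite[Section~2]{LPS16} gives the same bounds, and we know of no better ones. Our results can be summarised as follows.

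{\bf [1] (Code Property)}
Call $\E$ {\em balanced} if the two factors in the factorisation of $T$ have the same order. This covers all of $\cd{2\sim}G\cup\cd{1S}G$ and part of $\cd{2\not\sim}G$. The balanced decompositions are classified by the factorisation, the graph and one new invariant, a binary code on the arcs of the graph (Theorem~\ref{maincode}).

{\bf [2] (Block Size Property)}
For $n\geq2$ let $\mu(n)$ be the $2$-part of $n$ if $n$ is even, and the least prime divisor of $n$ if $n$ is odd. Call $n\geq 1$ {\em duadic} if $n$ is odd and each prime congruent to $\pm3$ modulo~$8$ has even exponent in $n$. Set
\begin{equation}\label{delta}
\delta(n)=\begin{cases}1&\text{if $n$ is duadic,}\\ \mu(n)&\text{otherwise.}\end{cases}
\end{equation}
Then $|N|$ and the block size divide $2^{k-\delta(k)}$ for $\cd{2\sim}G$, and divide $2^{k/2-\mu(k/2)}$ for $\cd{1S}G$ (Theorem~\ref{mainbound}).

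{\bf [3] (Nilpotency Property)}
For every $\E\in\cd{2\not\sim}G$ the group $N$ is nilpotent, of class less than $2k/|\E|$ (Theorem~\ref{mainnil}).

Each of these has a converse. Every code that satisfies the axioms occurs in~[1], both bounds in~[2] are attained for every $k$ for which the class can be non-empty, and every finite nilpotent group occurs in~[3]. In addition, it is asked in~\cite[Section~6]{PS07} whether a balanced member of $\cd{2\not\sim}G$ always lies in $\cd{2\sim}H$ for some innately transitive group $H$ with the same plinth. Theorem~\ref{problem} gives a necessary and sufficient condition, which always holds when $k$ is prime and can fail for each composite~$k$. We do not list the unbalanced decompositions, and we determine the best bound on the nilpotency class only to within a factor of about~$2$.

The hardest step is the upper bound in~[2] for odd $k$. It uses the classification of finite simple groups, and a Sylow argument modelled on Muzychuk's work on self-complementary graphs~\cite{Muz}. The extremal examples for duadic $k$ come from the known duadic codes~\cite{LMP,Rus,AKS}. The commutator argument in~[3] is due to Kearnes, Mayr and Ru\v skuc~\cite{KMR}.

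Section~\ref{frames} recalls the background and puts the three classes into a common form. Section~\ref{tools} contains the lemmas on simple groups and permutation modules. The main theorems are stated and proved, with their converses, in Sections~\ref{bal}, \ref{bounds} and~\ref{notsim}.

All groups are finite unless stated otherwise, and they act on the right. Elements of $\F_2^E$ are called {\em words}, and $\one$ is the all-one word. For $\Phi\subseteq E$ we identify $\F_2^\Phi$ with the space of words supported in $\Phi$.

\section{Cartesian systems and frames}\label{frames}

Throughout, $G\leq\sym\Omega$ is innately transitive with non-abelian plinth $M=T_1\times\cdots\times T_k$, where $T_i\cong T$ is simple. We fix $\omega\in\Omega$ and write $\sigma_i$ for the projection $M\rightarrow T_i$. As $G=MG_\omega$, the group $G_\omega$ is transitive on the $T_i$.

A {\em Cartesian decomposition} of $\Omega$ is a set $\E$ of $\ell\geq2$ proper partitions such that any choice of one block from each has a single point as its intersection. If $\E$ is $G$-invariant, then its {\em Cartesian system} $\{K_v\mid v\in V\}$, where $|V|=\ell$, consists of the stabilisers in $M$ of the blocks through $\omega$. By~\cite[Theorem~1.4 and Lemmas~2.3, 3.1]{BPS04}, this gives a bijection between the $G$-invariant Cartesian decompositions on which $G$ is transitive, and the sets of at least two proper subgroups of $M$ that are permuted transitively by $G_\omega$ and satisfy
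\begin{equation}\label{cs}
\bigcap_{v}K_v=M_\omega\quad\text{and}\quad |M:M_\omega|=\prod_v|M:K_v|.
\end{equation}
The second condition says that $M$ is transitive on the product of the coset spaces. It is equivalent to the usual condition that $K_v\bigl(\bigcap_{u\neq v}K_u\bigr)=M$ for all $v$.

A {\em full strip} is a diagonal subgroup, isomorphic to $T$, of the product of some of the $T_i$, and it {\em covers} these $T_i$. It is {\em non-trivial} if it covers at least two. It is {\em involved} in $K$ if $K$ is the direct product of the strip and the projection of $K$ to the other factors. We have $\E\in\cd{2\sim}G$ or $\E\in\cd{2\not\sim}G$ if, for each $i$, exactly two of the $\sigma_i(K_v)$ are proper, and these two are, or are not, conjugate under $G_\omega$. (This is the definition in~\cite{BPS06,PS07}; in~\cite{LPS16} conjugacy is replaced by isomorphism.) We have $\E\in\cd{1S}G$ if exactly one is proper and some $K_v$ involves a non-trivial full strip. The following facts are in~\cite[Theorems~2.2, 5.1, 6.1 and~7.1]{PS07}.
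\begin{enumerate}
\item[(F1)] In the first two classes no $K_v$ involves a non-trivial full strip, and $T_i$ is the product of its two proper projections.
\item[(F2)] In $\cd{1S}G$ each simple factor is covered by exactly one non-trivial full strip $S$ involved in a member of the system, and this member is unique. The strip covers just two factors $T_i$, $T_j$, and $S(A_i\times A_j)=T_i\times T_j$, where $A_i<T_i$ and $A_j<T_j$ are the proper projections.
\end{enumerate}
The next two definitions repackage the graphs and factorisations of~\cite{PS07}.

\begin{definition}
A {\em diagram} $\Gamma$ consists of non-empty finite sets $V$ of {\em vertices} and $\A$ of {\em arcs}, a fixed-point-free involution $a\mapsto a^*$ of $\A$, and a surjection $\beta:\A\rightarrow V$. We write $\A(v)=\beta^{-1}(v)$, and $E$ for the set of {\em edges} $\{a,a^*\}$. In a diagram of {\em type}~2 we require $\beta(a)\neq\beta(a^*)$ for all $a$. A diagram of {\em type}~1S carries instead a map $\tau:E\rightarrow V$ with $\tau(e)\notin\beta(e)$. Automorphisms must respect all this structure. A subgroup of $\aut\Gamma$ is {\em suitable} if it is transitive on $V$ and $E$ and, in type~1S, also on $\A$.
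\end{definition}

\begin{definition}
A {\em frame} in $M$ is a diagram whose arcs are proper subgroups of simple factors of $M$, together with a direct decomposition $M=\prod_{e\in E}M_e$, such that the following holds for each edge $e=\{a,a^*\}$.
\begin{enumerate}
\item[(i)] In type~2, $M_e$ is simple and $M_e=aa^*$. We set $J_e=a\cap a^*$.
\item[(ii)] In type~1S, $M_e$ has two simple factors, one containing $a$ and the other $a^*$, and a full strip $S_e$ covering both is given, with $M_e=S_e(a\times a^*)$. We set $J_e=S_e\cap(a\times a^*)$.
\end{enumerate}
Frames that differ only in the names of the vertices are identified. A frame is {\em balanced} if $|a|=|a^*|$ for all $a$. It is {\em $G_\omega$-invariant} if conjugation by $G_\omega$ permutes the strips $S_e$, if any, and induces a suitable group of automorphisms.
\end{definition}

In (ii), identify the two factors by means of $S_e$. Then the condition on $e$ becomes $T=aa^*$, and $J_e$ becomes the diagonal copy of $a\cap a^*$.

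For a vertex $v$ of a frame, let $R_v$ be the product of the strips $S_e$ with $\tau(e)=v$ and of those $T_i$ that are not covered by these strips and contain no member of $\A(v)$. Set
$$
\overline K_v=R_v\times\prod_{a\in\A(v)}a\quad\text{and}\quad J=\prod_{e\in E}J_e.
$$
Each $\overline K_v$ is the product of its intersections with the $M_e$. Computing in each $M_e$, we obtain
\begin{equation}\label{Jeq}
\bigcap_v\overline K_v=J\quad\text{and}\quad |M:J|=\prod_v|M:\overline K_v|.
\end{equation}

\begin{lemma}\label{framelem}
The Cartesian systems of the members of $\cd{2\sim}G\cup\cd{2\not\sim}G\cup\cd{1S}G$ are precisely the families $K_v=R_v\times L_v$, indexed by the vertices of a $G_\omega$-invariant frame, such that $L_v$ is subdirect in $\prod_{a\in\A(v)}a$, and
\begin{equation}\label{over}
K_v^g=K_{v^g}\ \ (g\in G_\omega),\qquad \bigcap_vK_v=M_\omega,\qquad |J:M_\omega|=\prod_v|\overline K_v:K_v|.
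\end{equation}
The decomposition determines the frame. It lies in $\cd{1S}G$ if the frame has type~{\rm 1S}. In type~$2$ it lies in $\cd{2\sim}G$ if and only if $G_\omega$ is transitive on the arcs.
\end{lemma}
\begin{proof}
Given a decomposition in one of these classes, take the proper projections $\sigma_i(K_v)$ as arcs, with $\beta(\sigma_i(K_v))=v$. For $\cd{1S}G$, take the strips in~(F2) as the $S_e$, and let $K_{\tau(e)}$ be the member that involves $S_e$. By~(F1) and~(F2) this is a $G_\omega$-invariant frame.

Fix $v$. By Scott's Lemma, the projection of $K_v$ to the product of those $T_i$ with $\sigma_i(K_v)=T_i$ is a direct product of full strips. The projection $L_v$ to the remaining factors has no composition factor isomorphic to $T$. By Goursat's Lemma $K_v$ is the direct product of these two projections, and so $K_v=R_v\times L_v$. For subgroups of this form, \eqref{Jeq} shows that~\eqref{cs} is equivalent to the last two conditions in~\eqref{over}. This proves both directions. The frame can be read off from the projections and strips of the $K_v$, and the last two claims restate the definitions of the classes.
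\end{proof}

The $\overline K_v$ are the subgroups so denoted in~\cite{PS07}. Hence, by the Quotient Action Properties proved there, $\overline\Omega$ is the partition formed by the $M$-images of $\omega^J$. Its blocks have size $|J:M_\omega|$, the group $M$ is faithful on it, and $\{\overline K_v\}$ is a Cartesian system of the same class for the induced group $\overline G=G/N$. A decomposition is {\em balanced} if its frame is. This is automatic in $\cd{2\sim}G\cup\cd{1S}G$, since $G_\omega$ is then transitive on the arcs.

\begin{lemma}\label{kernel}
In the situation of Lemma~$\ref{framelem}$ there is a subgroup $C$ with $M_\omega\leq C\leq\bigcap_v\norm M{K_v}$ such that $\cent GM\cong C/M_\omega$ and $N\cong(C\cap J)/M_\omega$.
\end{lemma}
\begin{proof}
Identify $\Omega$ with the set of right cosets of $M_\omega$. The centraliser of $M$ in $\sym\Omega$ consists of the left multiplications $z_n:M_\omega y\mapsto M_\omega n^{-1}y$ with $n\in\norm M{M_\omega}$; see~\cite[Theorem~4.2A]{DM}. Let $C=\{n\mid z_n\in G\}$. For $n\in C$, the element $z_nn$ lies in $G_\omega$ and acts on $M$ as conjugation by $n$, and so $n$ permutes the $K_v$. Two proper subgroups with product $M$ are not conjugate in $M$. Hence $n$ normalises each $K_v$. Finally $N\cap M=1$, so $N\leq\cent GM$, and $z_n$ is trivial on $\overline\Omega$ if and only if it fixes the block $\omega^J$, that is, $n\in J$.
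\end{proof}

\section{Tools}\label{tools}

We begin with the factorisations that occur in a balanced frame.

\begin{lemma}\label{fact}
Suppose that $T=AB$, where $A$ and $B$ are proper subgroups of the same order.
\begin{enumerate}
\item[(a)] Some automorphism $\vartheta$ of $T$ interchanges $A$ and $B$, and $(T,A,A\cap B)$ is one of
\begin{gather*}
({\sf A}_6,{\sf A}_5,{\sf D}_{10}),\quad({\sf M}_{12},{\sf M}_{11},\psl2{11}),\quad({\sf P}\Omega_8^+(q),\Omega_7(q),{\sf G}_2(q)),\\
(\Sp4q,\ \Sp2{q^2}\cdot2,\ \Z_{q^2+1}\rtimes\Z_4)\quad\text{with $q\geq4$ even}.
\end{gather*}
\item[(b)] In the last case $A$ is almost simple, $|A:A'|=2$, and $A'\cap B=A\cap B'$ has index~$2$ in $A\cap B$.
\item[(c)] The group $A$ is not a product of two subgroups of order $|A\cap B|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b) see~\cite[Lemma~5.2]{BPS04} and~\cite[Theorem~5.1 and its proof]{PS07}. In the first three cases $A$ is a simple group that is not among the possibilities for $T$, so (c) follows from~(a). In the last case $3$ divides $|A|$ but not $|A\cap B|$.
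\end{proof}

We refer to the last case as the {\em symplectic case}. The rest of this section leads to Proposition~\ref{duadic}.

\begin{lemma}\label{simple}
Let $S$ be the socle of an almost simple primitive group on a set $\Delta$ of odd size, and let $p$ be the least prime divisor of $|\Delta|$. Suppose that $S$ embeds in $\gl{p-3}2$. Then a Sylow $2$-subgroup of $S$ has a unique longest orbit on $\Delta$, of length at least $\sqrt{|\Delta|}$. If $|\Delta|=p$, then its orbits have pairwise distinct lengths.
\end{lemma}
\begin{proof}
We claim that $S$ is of Lie type in characteristic~$2$, or $(S,|\Delta|)$ is $({\sf A}_7,7)$ or $({\sf M}_{23},23)$. As $p$ divides $|\gl{p-3}2|$, the number $2$ is not a primitive root modulo $p$. So $p=7$ or $p\geq17$. If $p=7$, then $S\leq\gl42\cong{\sf A}_8$, whence $|\Delta|=7$ and $S$ is $\psl32$ or ${\sf A}_7$.

Let $p\geq17$, and let $n(S)\leq p-3$ be the least degree of a faithful representation of $S$ in characteristic~$2$. If $S={\sf A}_m$, then $n(S)\geq m-2\geq p-2$ by~\cite[Proposition~5.3.7]{KL}, which is impossible. If $S$ is sporadic, then the minimal degrees in~\cite{Jan} leave only ${\sf M}_{23}$ and ${\sf M}_{24}$. Then $|\Delta|=23$ and $S={\sf M}_{23}$.

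Suppose that $S$ is of Lie type over $\F_q$ with $q$ odd. If $S=\psl2q$, then $n(S)\geq(q-1)/2$, so every prime divisor of $|\Delta|$ exceeds $(q+1)/2$. Thus $|\Delta|=q=p\geq17$, contrary to Galois' theorem on the least degree of $\psl2p$. For the other groups we use Table~\ref{degrees}. The first lower bound there is from~\cite{GT}, and the others follow from the Landazuri--Seitz bounds~\cite[Theorem~5.3.9]{KL}. The exceptions to these bounds with $q$ odd have no prime divisor above~$13$. The last column comes from the order formulae. In each row $n(S)\geq p-2$, and the claim follows.

\begin{table}[ht]
$$
\begin{array}{|l|c|c|}
\hline
S & n(S)\text{ is at least} & p\text{ is at most}\\
\hline
\psl mq,\ m\geq3 & (q^m-1)/(q-1)-2 & (q^m-1)/(q-1)\\
{\sf PSU}_m(q),\ m\geq3 & (q^m-q)/(q+1) & (q^m+1)/(q+1)\\
{\sf PSp}_{2m}(q),\ m\geq2 & (q^m-1)/2 & (q^m+1)/2\\
\Omega_{2m+1}(q),\ m\geq3 & (q^m-1)/2 & (q^m+1)/2\\
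{\sf P}\Omega^\pm_{2m}(q),\ m\geq4 & (q^m-1)/2 & (q^m+1)/2\\
{}^2{\sf G}_2(q) & q(q-1) & 2q\\
{\sf G}_2(q) & q(q^2-1) & q^2+q+1\\
{}^3{\sf D}_4(q),\ {\sf F}_4(q) & q^3(q^2-1) & q^4+1\\
{\sf E}_6(q),\ {}^2{\sf E}_6(q),\ {\sf E}_7(q),\ {\sf E}_8(q) & q^9(q^2-1) & q^9\\
\hline
\end{array}
$$
\caption{Bounds for Lemma~\ref{simple}, with $q$ odd}\label{degrees}
\end{table}

The orbits of a Sylow $2$-subgroup have lengths $1,2,4$ for ${\sf A}_7$, and $1,2,4,16$ for ${\sf M}_{23}$, as required. In characteristic~$2$, the set $\Delta$ is a conjugacy class of parabolic subgroups~\cite{LS}, and the orbits are the Bruhat cells. There is a unique largest cell. Its size $u$ is the number of parabolic subgroups opposite to a given member of $\Delta$, and each of these is opposite to $u$ members of $\Delta$. Any two members of $\Delta$ have a common opposite~\cite[3.30]{Tits}, and so $|\Delta|\leq u^2$. If $|\Delta|$ is prime, then, by~\cite{Gur}, $S=\psl mq$ acts on points or hyperplanes, and the cells have sizes $1,q,\ldots,q^{m-1}$.
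\end{proof}

The conclusion of the next lemma is a form of exceptionality, in the sense of~\cite{GLPS}.

\begin{lemma}\label{fix}
Let $X$ act transitively on a set $E$ of odd size greater than~$1$, let $p$ be the least prime divisor of $|E|$, and let $Y$ be a subgroup of index~$2$ in $X$. Suppose that $\F_2^E$ has an $X$-submodule $U$ of codimension $c\leq p-2$ such that
\begin{equation}\label{star}
\text{if a $2$-element of $X\setminus Y$ fixes $u\in U$ and $e\in E$, then $u(e)=0$.}
\end{equation}
Then each $2$-element $g\in X\setminus Y$ fixes exactly one point of $E$.
\end{lemma}
\begin{proof}
We use induction on $|E|$. Suppose first that $\Sigma$ is a non-trivial block system, and identify $\F_2^\Sigma$ with the space of words that are constant on the blocks. A $2$-element that fixes a block fixes a point in it. So the hypotheses hold for $\Sigma$ and $U\cap\F_2^\Sigma$, and $g$ fixes a unique block $\Delta$. They also hold for $X_\Delta$, $Y_\Delta$, $\Delta$ and $U\cap\F_2^\Delta$, and so $g$ fixes a unique point.

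Now let $X$ be primitive. As $|E|$ is odd, $g$ fixes some point; assume that it fixes more than one. Let $P$ be a Sylow $2$-subgroup containing $g$, and let $\Phi$ be the set of points fixed by at least one element of $P\setminus Y$. By~\eqref{star}, the $P$-module $U\cap\F_2^\Phi$ has no non-zero fixed vector, so it is zero. Hence
\begin{equation}\label{phi}
1<|\Phi|\leq c\leq p-2.
\end{equation}
In particular no element of $P\setminus Y$ acts trivially. So the kernel of the action lies in $Y$, and we may assume that $X$ is faithful. Let $L$ be its socle. If $L$ is abelian, then it is a regular $p$-group and $g$ has $|\cent Lg|\geq p$ fixed points, contrary to~\eqref{phi}. As $|E|$ is odd, it follows from the O'Nan--Scott Theorem that $L=S^t$ acts coordinatewise on $E=\Delta^t$, where $t\geq1$ and $S$ is the socle of an almost simple primitive group on $\Delta$; see~\cite{LS}.

By~\eqref{star} we have $\one\notin U$. So the words of even weight in $U^\perp$ form a submodule of dimension $c-1>0$. It does not contain $\one$, so the transitive group $L$ acts non-trivially on it. Thus $S$ embeds in $\gl{p-3}2$, and Lemma~\ref{simple} applies.

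Let $R=P\cap L$. This is a Sylow $2$-subgroup of $L$ which is normal in $P$, and $R\leq Y$ because $L$ is perfect. Suppose that an $R$-orbit is the only one of its length. Then it is $P$-invariant, so $P=RP_e$ for each of its points $e$. Hence $P_e\not\leq Y$, and the orbit lies in $\Phi$. If $|E|=p$, this gives $\Phi=E$. Otherwise $|E|\geq p^2$, and the unique longest $R$-orbit gives $|\Phi|\geq\sqrt{|E|}\geq p$. Both conclusions contradict~\eqref{phi}.
\end{proof}

\begin{proposition}\label{duadic}
Let $X$, $Y$, $E$ and $p$ be as in the first sentence of Lemma~$\ref{fix}$. Let $U_1$, $U_2$ be $Y$-submodules of $\F_2^E$ that are interchanged by $X\setminus Y$ and satisfy $U_1\cap U_2=0$. If $U_1\oplus U_2$ has codimension less than $p$, then $|E|$ is duadic.
\end{proposition}
\begin{proof}
The codimension $c$ of $U=U_1\oplus U_2$ is odd, so $c\leq p-2$. A word of $U$ fixed by $g\in X\setminus Y$ has the form $u_1+u_1^g$, and so it vanishes at the fixed points of $g$. By Lemma~\ref{fix}, each $2$-element of $X\setminus Y$ has a unique fixed point. Suppose that a prime $r\equiv\pm3\pmod 8$ has odd exponent $b$ in $|E|$, and fix $e\in E$.

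Consider the $r$-subgroups of $X$ that contain a Sylow $r$-subgroup of $X_e$ and are normalised by a $2$-element of $X_e\setminus Y$. Since $|E|$ is odd, $X_e\not\leq Y$, and the Frattini argument in $X_e$ shows that such subgroups exist. Let $Q$ be a maximal one, normalised by the $2$-element $g\in X_e\setminus Y$, and let $Q_1$ be a Sylow $r$-subgroup of $\norm XQ$. By the Frattini argument again, $Q_1$ is normalised by a $2$-element $g_1\in\norm XQ\setminus Y$. After conjugating $Q_1$ and $g_1$ in $\norm XQ$, we may assume that $\langle g,g_1\rangle$ is a $2$-group. This group fixes a point, which can only be $e$. Hence $Q_1=Q$ by maximality. Thus $Q$ is a Sylow subgroup of $X$, and $|e^Q|=r^b$. Any $g$-invariant $Q$-orbit has odd length and so contains a fixed point of $g$. Therefore $g$ permutes the $Q$-orbits other than $e^Q$ in cycles of even length.

Let $\theta$ and $\Theta$ be the permutation characters of $Q$ on $e^Q$ and on $E$. Let $\zeta$ be a primitive $|Q|$-th root of unity, and let $\Lambda$ be the Galois group of $\mathbb Q(\zeta)$. It is cyclic, and its order is an odd multiple of $r-1$. A non-principal irreducible character of $Q$ has odd degree. Its field of values contains the $r$-th roots of unity, as one sees from an element that is central of order $r$ modulo the kernel. So the length of its $\Lambda$-orbit is an odd multiple of $r-1$. Multiplicities in a permutation character are constant on $\Lambda$-orbits, and $\theta(1)-1=r^b-1$ is an odd multiple of $r-1$. Hence the number of non-principal $\Lambda$-orbits with odd multiplicity in $\theta$ is odd, and the $2$-element $g$ fixes one of them, say $\mathcal O$. A character in $\mathcal O$ has the same multiplicity on all $Q$-orbits in a given $g$-cycle. So it also has odd multiplicity in $\Theta$.

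Since $2$ is a non-square modulo $r$, the group generated by $\lambda:\zeta\mapsto\zeta^2$ contains the Sylow $2$-subgroup of $\Lambda$. The permutation of $\mathcal O$ induced by $g$ has $2$-power order and commutes with the transitive abelian group $\Lambda$. It is therefore induced by a power of $\lambda$. Now $Q\leq Y$, and the Brauer character $\varphi$ of the $\F_2Q$-module $U_1$ is an ordinary character fixed by $\lambda$. Thus each member of $\mathcal O$ has the same multiplicity in $\varphi$ as in $\varphi^g$, and so it occurs in $\Theta-\varphi-\varphi^g$. This is the character of $\F_2^E/U$, whence $c\geq|\mathcal O|\geq r-1\geq p-1$, a contradiction.
\end{proof}

\section{Balanced Cartesian decompositions}\label{bal}

For a diagram $\Gamma$, define $\pi:\F_2^{\A}\rightarrow\F_2^E$ by $\pi(d)(\{a,a^*\})=d(a)+d(a^*)$.

\begin{definition}
A {\em code on $\Gamma$} is a subspace $D$ of $\F_2^{\A}$ such that
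\begin{enumerate}
\item[(C1)] $D=\bigoplus_{v\in V}D_v$, where $D_v=D\cap\F_2^{\A(v)}$;
\item[(C2)] $\pi$ is injective on $D$;
\item[(C3)] $D$ has no word of weight~$1$.
\end{enumerate}
\end{definition}

If $D$ is invariant under an arc-transitive group, then (C3) follows from~(C2).

Let $\Gamma$ be a balanced frame in $M$. In the symplectic case, let $\chi_a:\overline K_{\beta(a)}\rightarrow\F_2$ be the projection onto the arc $a$ followed by the map $a\rightarrow a/a'\cong\F_2$. For a subspace $D$ satisfying~(C1), set
$$
K_v(D)=\Bigl\{x\in\overline K_v\ \Big|\ \sum_{a\in\A(v)}d(a)\chi_a(x)=0\text{ for all }d\in D_v\Bigr\},\qquad J(D)=\bigcap_vK_v(D).
$$
In the other three cases of Lemma~\ref{fact} we allow only the code $D=0$, and we set $K_v(0)=\overline K_v$ and $J(0)=J$. The constructions in~\cite{PS07} correspond to $D=0$.

\begin{theorem}[Code Property]\label{maincode}
Consider the pairs $(\Gamma,D)$ in which $\Gamma$ is a balanced $G_\omega$-invariant frame, $D$ is a $G_\omega$-invariant code on $\Gamma$, and $J(D)=M_\omega$. The map $(\Gamma,D)\mapsto\{K_v(D)\mid v\in V\}$ is a bijection from these pairs to the Cartesian systems of the balanced members of $\cd{2\sim}G\cup\cd{2\not\sim}G\cup\cd{1S}G$. The blocks of $\overline\Omega$ have size $|D|$, and $N$ is elementary abelian of order dividing $|D|$.
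\end{theorem}

\subsection{Proof of Theorem~\ref{maincode}}
Let $K_v=R_v\times L_v$ be as in Lemma~\ref{framelem}, with a balanced frame. We first check that $L_v$ contains $\prod_{a\in\A(v)}a'$; for two of the classes this is~\cite[Propositions~5.2 and~7.2]{PS07}. The group $L_v'$ is subdirect in this product of simple groups. If it is proper, then by Scott's Lemma it projects to a diagonal subgroup of $a'\times b'$ for two arcs $a,b\in\A(v)$. The projection of $L_v$ to $a\times b$ then meets $a$ and $b$ in normal subgroups not containing $a'$ and $b'$, respectively. These are trivial, so the projection is the graph of an isomorphism $\alpha:a\rightarrow b$. By Dedekind's law, $\overline K_v=K_v\bigl(\overline K_v\cap\bigcap_{u\neq v}K_u\bigr)=K_vJ$. Projecting to $a\times b$ gives $b=\alpha(J_a)J_b$, where $J_a$ and $J_b$ are the projections of $J$ to $a$ and $b$. This contradicts Lemma~\ref{fact}(c).

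Outside the symplectic case we obtain $K_v=\overline K_v$, and Lemma~\ref{framelem} completes the proof. In the symplectic case, taking annihilators shows that the families of subgroups lying between $R_v\times\prod a'$ and $\overline K_v$ are the families $K_v(D)$, for a unique $D$ satisfying~(C1). The $L_v$ are subdirect if and only if (C3) holds, and the first condition in~\eqref{over} says that $D$ is $G_\omega$-invariant.

By Lemma~\ref{fact}(b), for each edge $e=\{a,a^*\}$ the maps $\chi_a$ and $\chi_{a^*}$ have the same restriction $\chi_e$ to $J$, and $(\chi_e)_{e\in E}:J\rightarrow\F_2^E$ is onto. So $J(D)$ is the preimage of $\pi(D)^\perp$ under this map, and $J/J(D)$ is elementary abelian of order $|\pi(D)|$. On the other hand, $\prod_v|\overline K_v:K_v(D)|=|D|$. Thus the last two conditions in~\eqref{over} hold if and only if $J(D)=M_\omega$ and (C2) holds. The theorem now follows from Lemmas~\ref{framelem} and~\ref{kernel}.\hfill$\Box$

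\subsection{A converse of Theorem~\ref{maincode}}
Call a frame {\em uniform} if for any edges $e,f$ some isomorphism $M_e\rightarrow M_f$ maps $e$ to $f$ and, in type~1S, $S_e$ to $S_f$. A $G_\omega$-invariant frame is uniform. Moreover, each factorisation $T=AB$ in Lemma~\ref{fact} turns any diagram into a uniform balanced frame. In type~2 let each $M_e$ be a copy of $T$, with arcs $A$ and $B$. In type~1S let it be a copy of $T\times T$, with arcs $A\times1$ and $1\times B$ and with the diagonal as $S_e$.

\begin{proposition}\label{realise}
Let $\Gamma$ be a uniform balanced frame in $M$, let $X\leq\aut\Gamma$ be suitable, and let $D$ be an $X$-invariant code. Then there is an innately transitive group $H$ on the right cosets of $J(D)$, with plinth $M$, such that the stabiliser of the trivial coset preserves $\Gamma$ and $D$ and induces $X$. For the corresponding Cartesian decomposition, the kernel of the quotient action of $H$ has order $|D|$.
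\end{proposition}
\begin{proof}
The two arcs of an edge $e$ are interchanged by an automorphism of $M_e$. In type~2 take $\vartheta$ from Lemma~\ref{fact}(a). In type~1S identify the two factors by $S_e$ and take $(s,t)\mapsto(t^\vartheta,s^\vartheta)$, which preserves $S_e$. By uniformity, every automorphism of $\Gamma$ is therefore induced by an automorphism of $M$ that permutes the arcs and the strips. Let $Z$ be the group of all such automorphisms of $M$ that induce elements of $X$. It permutes the $K_v(D)$ and so acts on the cosets of $J(D)$. Let $H$ be the permutation group generated by $M$ and $Z$.

The group $M$ is faithful, as $J$ contains no simple factor. It is minimal normal in $H$, as $Z$ is transitive on the simple factors. Conjugation by an element of $J$ fixes all arcs and strips, and so lies in $Z$. Hence the stabiliser $J(D)Z$ induces $X$, and $H$ contains the left multiplications by the elements of $J$. These form a subgroup of order $|J:J(D)|=|D|$ in the kernel, which is the whole kernel by Theorem~\ref{maincode}.
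\end{proof}

\section{Cartesian decompositions in $\cd{2\sim}G$ and $\cd{1S}G$}\label{bounds}

The functions $\mu$ and $\delta$ are those of~\eqref{delta}.

\begin{theorem}[Block Size Property]\label{mainbound}
Let $G$ be an innately transitive group with non-abelian plinth $T^k$.
\begin{enumerate}
\item[(a)] If $\E\in\cd{2\sim}G$, then $|N|$ and the size of a block of $\overline\Omega$ divide $2^{k-\delta(k)}$.
\item[(b)] If $\E\in\cd{1S}G$, then $k\geq4$ is even, and $|N|$ and the size of a block of $\overline\Omega$ divide $2^{k/2-\mu(k/2)}$.
\end{enumerate}
Let $T=\Sp4q$ with $q\geq4$ even. For every $k\geq1$ in~{\rm(a)}, and every even $k\geq4$ in~{\rm(b)}, there is an example in which both $|N|$ and the block size equal the bound.
\end{theorem}

\subsection{Proof of the bounds in Theorem~\ref{mainbound}}
Let $(\Gamma,D)$ correspond to $\E$, and let $X$ be the arc-transitive group induced by $G_\omega$. Then $|E|=k$ in~(a) and $|E|=k/2$ in~(b). Let $U=\pi(D)$, which has codimension $c=|E|-\dim D$ in $\F_2^E$. By Theorem~\ref{maincode} we must show that $c\geq\delta(|E|)$ in~(a) and $c\geq\mu(|E|)$ in~(b).

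If $\pi(d)=\one$ with $d\in D$, then $X$ fixes $d$ by~(C2). So $d$ is constant and $\pi(d)=0$, which is absurd. Thus $\one\notin U$. Hence a Sylow $2$-subgroup $P$ of $X$ has an orbit $O\subseteq E$ whose characteristic word is not in $U$. This word is the only non-zero $P$-fixed vector in $\F_2^O$, so $U\cap\F_2^O=0$ and $c\geq|O|$. As $X$ is transitive on $E$, the $2$-part of $|E|$ divides $|O|$. This shows that $c>0$, and it settles both parts when $|E|$ is even.

By~(C1) and vertex-transitivity, $\ell=|V|$ divides $\dim D$. In~(b) the map $\tau:E\rightarrow V$ is $X$-equivariant, so $\ell$ divides $|E|$ and hence $c$. Therefore $|E|\geq2$, and if $|E|$ is odd then $c\geq\ell\geq\mu(|E|)$.

It remains to treat~(a) when $k$ is odd and not duadic. Let $p=\delta(k)$ be the least prime divisor of $k$. Here $\ell$ divides $|\A|=2k$. If $\ell>2$, then $\ell$ has an odd prime divisor. This divides both $k$ and $c$, and so $c\geq p$. If $V=\{v_1,v_2\}$, then $U=\pi(D_{v_1})\oplus\pi(D_{v_2})$, and Proposition~\ref{duadic} with $Y=X_{v_1}$ gives $c\geq p$.\hfill$\Box$

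\subsection{The bounds in Theorem~\ref{mainbound} are attained}
By Proposition~\ref{realise}, it suffices to find a diagram, an arc-transitive group $X$ of automorphisms, and an $X$-invariant subspace $D$ of the required dimension satisfying (C1) and~(C2).

{\em Type~$2$, with $\dim D=k-\mu(k)$ for $k\geq2$.} Let $\ell=\mu(k)$, so that $k/\ell$ is odd. We wrap a $k$-cycle around an $\ell$-cycle:
$$
V=\Z_\ell,\quad \A=\Z_k\times\{\pm1\},\quad (i,\epsilon)^*=(i+\epsilon,-\epsilon),\quad\beta(i,\epsilon)=i\bmod\ell.
$$
Let $X$ consist of the maps $(i,\epsilon)\mapsto(\eta i+j,\eta\epsilon)$ with $\eta=\pm1$ and $j\in\Z_k$. Let $D$ consist of the words $d(i,\epsilon)=f(i)$, where $f\in\F_2^{\Z_k}$ has even weight on each residue class modulo $\ell$. This space is $X$-invariant, satisfies~(C1), and has dimension $k-\ell$. If $\pi(d)=0$, then $f$ is constant. As the classes have odd size, $f=0$. So (C2) holds.

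{\em Type~{\rm 1S}, with $\dim D=k/2-\mu(k/2)$.} Write $k/2=\ell m$, where $\ell=\mu(k/2)\geq2$ and $m$ is odd. Set $V=\Z_\ell$ and $\A=\Z_\ell\times\Z_m\times\{\pm1\}$, with $(v,i,\epsilon)^*=(v,i+\epsilon,-\epsilon)$. Let $\beta(v,i,\epsilon)=v$, and let $\tau$ map the edge containing this arc to $v+1$. Let $X$ consist of the maps $(v,i,\epsilon)\mapsto(v+u,\eta i+j,\eta\epsilon)$. Let $D$ consist of the words $d(v,i,\epsilon)=f_v(i)$, where each $f_v\in\F_2^{\Z_m}$ has even weight. As above, $D$ is an $X$-invariant code, and its dimension is $\ell(m-1)$.

{\em Type~$2$, with $\dim D=k-1$ for duadic $k$.} Here we use a pair of abelian duadic codes; compare~\cite{Rus,AKS}. For $k=1$ take a single edge. Otherwise there is a ring $R$ of order $k$ that is a direct product of fields in which $2$ is a non-zero square: use $\F_r$ for primes $r\equiv\pm1$ and $\F_{r^2}$ for primes $r\equiv\pm3\pmod8$. For $0\neq x\in R$, let $s(x)=\pm1$ be the quadratic character of the first non-zero coordinate of $x$. Let $\nu$ be multiplication by an element whose coordinates are all non-squares. Then $s(2x)=s(x)$ and $s(\nu x)=-s(x)$.

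Let $E$ be the group of homomorphisms from $(R,+)$ to $\overline\F_2^{\,\times}$. The functions $\widehat x:e\mapsto e(x)$, for $x\in R$, form a basis of $\overline\F_2^{\,E}$, and squaring the coordinates sends $\widehat x$ to $\widehat{2x}$. So for $\epsilon=\pm1$ the span of $\{\widehat x\mid s(x)=\epsilon\}$ is defined over $\F_2$, and its binary words form a space $U_\epsilon$ of dimension $(k-1)/2$. We have $U_1\cap U_{-1}=0$. The translations of $E$ preserve both spaces, and $e\mapsto e\circ\nu$ interchanges them. Take $V=\{\pm1\}$ and $\A=E\times V$, with $(e,\epsilon)^*=(e,-\epsilon)$ and $\beta(e,\epsilon)=\epsilon$. Let $X$ be generated by the translations and by $(e,\epsilon)\mapsto(e\circ\nu,-\epsilon)$, and let $D_\epsilon$ be the copy of $U_\epsilon$ on $E\times\{\epsilon\}$. Then $D_1\oplus D_{-1}$ is as required.\hfill$\Box$

\begin{example}
For $k=1,\ldots,16$ the exponent $k-\delta(k)$ takes the values
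$$
0,\ 0,\ 0,\ 0,\ 0,\ 4,\ 6,\ 0,\ 8,\ 8,\ 0,\ 8,\ 0,\ 12,\ 12,\ 0.
$$
The group $\overline G$ is quasiprimitive by~\cite[Theorems~5.1 and~7.1]{PS07}, and $N$ is intransitive. So $G$ is quasiprimitive exactly when $N=1$. By Theorem~\ref{mainbound}, the values of $k$ for which $\cd{2\sim}G\neq\emptyset$ forces $G$ to be quasiprimitive are precisely the powers of~$2$ and the primes congruent to $\pm3$ modulo~$8$. For $\cd{1S}G$ the condition is that $k/2$ be a power of~$2$ or a prime.
\end{example}

\section{Cartesian decompositions in $\cd{2\not\sim}G$}\label{notsim}

In this section $\E\in\cd{2\not\sim}G$, $\ell=|\E|$, and $T=AB$ is the factorisation given by an edge of the frame $\Gamma$. The group $G_\omega$ has two orbits on the arcs, each of size $k$, and $\beta$ maps each of them onto $V$. So $\ell$ divides $k$. The first theorem supplies a counterpart, for this class, of the Isomorphism Property in~\cite{PS07}.

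\begin{theorem}[Nilpotency Property]\label{mainnil}
The group $N$ is nilpotent of class at most $2k/\ell-1$, and $\cent{\overline G}M$ embeds in $(\norm TA/A\times\norm TB/B)^k$. In particular, if $A$ and $B$ are self-normalising, then $G/N$ is quasiprimitive and embeds in $\aut M$.

Conversely, for all $\ell,m\geq2$, every finite nilpotent group of class at most $m-1$ occurs as $N$ in an example with $|\E|=\ell$ and $k=\ell m$.
\end{theorem}

The second theorem answers the Problem in~\cite[Section~6]{PS07}. By Lemma~\ref{fact}(a), the hypothesis $A\cong B$ of that problem means that $\E$ is balanced.

\begin{theorem}\label{problem}
Suppose that $\E$ is balanced, with code $D$. There is an innately transitive group $H\leq\sym\Omega$ with plinth $M$ and $\E\in\cd{2\sim}H$ if and only if the stabiliser of $D$ in $\aut\Gamma$ is transitive on the arcs. This always holds if $k$ is prime. For every composite $k$, and every $T=\Sp4q$ with $q\geq4$ even, there is an example in which it fails.
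\end{theorem}

\subsection{Proof of the first part of Theorem~\ref{mainnil}}
By Lemma~\ref{kernel} and~\eqref{cs}, $N$ embeds in $\prod_v\norm{\overline K_v}{K_v}/K_v$. The $v$-th factor is isomorphic to $F/L_v$, where $F$ is the normaliser of $L_v$ in the product of the $n=2k/\ell$ arcs in $\A(v)$. This quotient is nilpotent of class less than $n$ by~\cite[Theorem~2.1]{KMR}. Indeed, the $n$ kernels $F_i$ of the coordinate projections of $F$ satisfy $F_iL_v=F$, because $L_v$ is subdirect, while $[F_1,\ldots,F_n]\leq\bigcap_iF_i=1$.

Lemma~\ref{kernel}, applied to $\overline G$, embeds $\cent{\overline G}M$ in $\prod_v\norm M{\overline K_v}/\overline K_v$. Each arc contributes one factor $\norm TA/A$ or $\norm TB/B$ to this product. If these are trivial, then $\overline G$ embeds in $\aut M$, and $M$ is its only minimal normal subgroup.\hfill$\Box$

\subsection{The converse in Theorem~\ref{mainnil}}
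Let $N_0$ be a finite nilpotent group of class less than $m$. Let $L$ be the largest quotient of class less than $m$ of the free product of $m$ copies $N_1,\ldots,N_m$ of $N_0$. It is finite, being nilpotent and generated by finitely many elements of finite order. Let $\rho_i$ be the endomorphism of $L$ that kills $N_i$ and fixes the other copies pointwise. The $\rho_i$ commute.

We claim that $\bigcap_i\ker\rho_i=1$. For $j<m$ the lower central factor $\gamma_j(L)/\gamma_{j+1}(L)$ is generated by commutators with entries from at most $j$ of the copies, and each such commutator is fixed by some $\rho_i$. So $\prod_i(1-\rho_i)$ is zero on this factor. But this operator fixes any element that is killed by all the $\rho_i$. Hence an element of $\bigcap_i\ker\rho_i$ that lies in $\gamma_j(L)$ lies in $\gamma_{j+1}(L)$, and the claim follows.

Let $\kappa\in\aut L$ permute the copies cyclically, and put $A_0=\rho_m(L)$. By the claim, $x\mapsto(\rho_m(x^{\kappa^i}))_{i\in\Z_m}$ identifies $L$ with a subdirect subgroup of $A_0^m$, and $\kappa$ with a cyclic shift. Let $K$ be the kernel of the homomorphism $L\rightarrow N_0$ that is the identity on each copy. Then $K$ is shift-invariant. It is also subdirect in $A_0^m$, since $L=KN_i$ for each $i$.

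Embed $A_0$ in ${\sf GL}(W)$, where $W=\F_2^n$ and $n\geq3$. The affine group $A=W\rtimes A_0$ is a proper transitive subgroup of $T={\sf Alt}(W)$. If $B$ is the stabiliser of $0$ in $T$, then $T=AB$, $A\cap B=A_0$ and $A\not\cong B$. Let $M=\prod_{v\in\Z_\ell}M_v$ with $M_v=T^m$. Let $K_v$ be the product of $W^m\rtimes K$ in $M_v$, of $B^m$ in $M_{v+1}$, and of the remaining $M_u$. We have $(W^mK)B^m=T^m$ and $W^mK\cap B^m=K$. So the $K_v$ satisfy~\eqref{cs} for the action of $M$ on the cosets of $M_\omega=K^\ell$.

Let $C$ consist of the tuples in $L^\ell$ whose entries are all congruent modulo $K$. Then $C$ normalises each $K_v$, and $C/M_\omega\cong N_0$. Let $G$ be generated by $M$, by the left multiplications by elements of $C$, and by the group $\Z_m\times\Z_\ell$ of cyclic shifts of the coordinates. The last group normalises $C$, is regular on the simple factors, and permutes the $K_v$ transitively. Thus
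$$
G=(M\times C/M_\omega)\rtimes(\Z_m\times\Z_\ell)
$$
is innately transitive with plinth $M$, and $\cent GM=C/M_\omega$. The group $G_\omega$ acts on $M$ by shifts and by conjugation by $C$, so the $K_v$ define a member of $\cd{2\not\sim}G$. As $C\leq A_0^k=J$, Lemma~\ref{kernel} gives $N\cong N_0$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{problem}}
The frame and the code depend only on the subgroups $K_v$ of $M$. If $H$ exists, then $H_\omega$ preserves both, and it is arc-transitive by Lemma~\ref{framelem}. Conversely, if the stabiliser $X$ of $D$ in $\aut\Gamma$ is arc-transitive, then Proposition~\ref{realise} provides $H$.

If $k$ is prime, then $\ell=k$ and $|\A(v)|=2$. If $D\neq0$, then by~(C3) each $D_v$ is spanned by the all-one word on $\A(v)$. So $\one\in D$, contrary to~(C2). Thus $D=0$. Also $\Gamma$ is vertex-transitive of valency~$2$ on $k$ vertices, so it is a $k$-cycle (a double edge if $k=2$). Hence $\aut\Gamma$ is arc-transitive.

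Now let $k=\ell m$ with $\ell,m\geq2$. Take $V=\Z_\ell$ and $\A=\Z_\ell\times\Z_m\times\{\pm1\}$, with
$$
(v,i,\epsilon)^*=(v,i,-\epsilon),\qquad\beta(v,i,1)=v,\qquad\beta(v,i,-1)=v+1.
$$
The group $X=\Z_\ell\times\Z_m$, acting by translations, is suitable and not arc-transitive. Let $D_v$ consist of the words of even weight supported on $\{(v,i,1)\mid i\in\Z_m\}$. Then $D=\bigoplus_vD_v$ is an $X$-invariant code, and Proposition~\ref{realise} gives a group $G$ and a balanced member of $\cd{2\not\sim}G$ with this code. The union of the supports of the words in $D$ is the set of arcs with $\epsilon=1$. So the stabiliser of $D$ is not arc-transitive.\hfill$\Box$

\begin{example}
Holt's graph~\cite{Holt} has $27$ vertices and $54$ edges, and its full automorphism group is transitive on vertices and edges but not on arcs. Apply Proposition~\ref{realise} to it with $D=0$. By Theorem~\ref{problem}, the problem of Praeger and Schneider has a negative answer with $k=54$ for every group $T$ in Lemma~\ref{fact}, even when the blocks of $\overline\Omega$ are required to be trivial.
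\end{example}

\begin{thebibliography}{GLPS04}

\bibitem[AKS07]{AKS}
S.~A. Aly, A.~Klappenecker and P.~K. Sarvepalli.
Duadic group algebra codes. arXiv:cs/0701060, 2007.

\bibitem[BPS04]{BPS04}
R.~W. Baddeley, C.~E. Praeger and C.~Schneider.
Transitive simple subgroups of wreath products in product action.
{\em J. Aust. Math. Soc.}, 77:55--72, 2004.

\bibitem[BPS06]{BPS06}
R.~W. Baddeley, C.~E. Praeger and C.~Schneider.
Innately transitive subgroups of wreath products in product action.
{\em Trans. Amer. Math. Soc.}, 358:1619--1641, 2006.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer.
{\em Permutation groups}. Springer, 1996.

\bibitem[Gur83]{Gur}
R.~M. Guralnick.
Subgroups of prime power index in a simple group.
{\em J. Algebra}, 81:304--311, 1983.

\bibitem[GLPS04]{GLPS}
R.~M. Guralnick, C.~H. Li, C.~E. Praeger and J.~Saxl.
On orbital partitions and exceptionality of primitive permutation groups.
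{\em Trans. Amer. Math. Soc.}, 356:4857--4872, 2004.

\bibitem[GT99]{GT}
R.~M. Guralnick and P.~H. Tiep.
Low-dimensional representations of special linear groups in cross characteristics.
{\em Proc. London Math. Soc. (3)}, 78:116--138, 1999.

\bibitem[Hol81]{Holt}
D.~F. Holt.
A graph which is edge transitive but not arc transitive.
{\em J. Graph Theory}, 5:201--204, 1981.

\bibitem[Jan05]{Jan}
C.~Jansen.
The minimal degrees of faithful representations of the sporadic simple groups and their covering groups.
{\em LMS J. Comput. Math.}, 8:122--144, 2005.

\bibitem[KMR18]{KMR}
K.~Kearnes, P.~Mayr and N.~Ru\v skuc.
Solvable quotients of subdirect products of perfect groups are nilpotent.
arXiv:1804.02999, 2018.

\bibitem[KL90]{KL}
P.~Kleidman and M.~Liebeck.
{\em The subgroup structure of the finite classical groups}.
Cambridge University Press, 1990.

\bibitem[LMP84]{LMP}
J.~S. Leon, J.~M. Masley and V.~Pless.
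Duadic codes.
{\em IEEE Trans. Inform. Theory}, 30:709--714, 1984.

\bibitem[LPS16]{LPS16}
C.~H. Li, C.~E. Praeger and C.~Schneider.
Inclusions of innately transitive groups into wreath products in product action with applications to $2$-arc-transitive graphs.
{\em J. Pure Appl. Algebra}, 220:2683--2700, 2016.

\bibitem[LS85]{LS}
M.~W. Liebeck and J.~Saxl.
The primitive permutation groups of odd degree.
{\em J. London Math. Soc. (2)}, 31:250--264, 1985.

\bibitem[Muz99]{Muz}
M.~Muzychuk.
On Sylow subgraphs of vertex-transitive self-complementary graphs.
{\em Bull. London Math. Soc.}, 31:531--533, 1999.

\bibitem[PS07]{PS07}
C.~E. Praeger and C.~Schneider.
Three types of inclusions of innately transitive permutation groups into wreath products in product action.
{\em Israel J. Math.}, 158:65--104, 2007. Numbering as in arXiv:math/0406600.

\bibitem[PS18]{PS18}
C.~E. Praeger and C.~Schneider.
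{\em Permutation groups and Cartesian decompositions}.
Cambridge University Press, 2018.

\bibitem[Rus86]{Rus}
J.~J. Rushanan.
{\em Topics in integral matrices and abelian group codes}.
PhD thesis, California Institute of Technology, 1986.

\bibitem[Tit74]{Tits}
J.~Tits.
{\em Buildings of spherical type and finite BN-pairs}.
Lecture Notes in Mathematics 386, Springer, 1974.

\end{thebibliography}
\end{document}
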